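# Deterministic Distributed Selection with Online Merging

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the time needed to find the $r$-th smallest element in a network of $n$ nodes and diameter $D$, when elements can only be compared and a message holds a constant number of them. Kuhn, Locher and Wattenhofer showed in 2007 that the randomized complexity of the median is $\Theta(D\log_D n)$ rounds, while their deterministic algorithm takes $O(D\log_D^2 n)$ rounds. We give a deterministic algorithm that takes $O(D(1+\log_D r))$ rounds whenever $D\ge(\log r)^{1+\varepsilon}$ for a fixed $\varepsilon>0$. This matches the lower bound for randomized algorithms at every rank up to the median. For smaller diameters the algorithm takes $O(D\log D\log r)$ rounds, which is within a factor $O((\log\log r)^2)$ of the lower bound. The main tool is a deterministic rule that merges quantile summaries while they are still arriving, with no delay and logarithmic error.

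## 1 Introduction

A network can compute the sum or the minimum of its data in $O(D)$ rounds by passing partial results up a spanning tree. The median is harder, because the medians of the parts say little about the median of the whole. When the elements are integers of $O(\log n)$ bits, one can search over their range [Patt-Shamir, 2004]. For general ordered elements there is no range to search, and the network must find good pivots among the elements themselves.

Frederickson [1983] studied selection on rings, meshes and complete binary trees. For general networks, Kuhn, Locher and Wattenhofer [2007; 2008] determined the randomized complexity. Their algorithm draws $\Theta(D)$ random pivots and counts the elements between them. This takes $O(D)$ rounds and reduces the number of candidates by a factor $D^{\Omega(1)}$, for a total of $O(D\log_D n)$ rounds. They proved a matching lower bound for the median. Their deterministic algorithm takes $O(D\log_D^2 n)$ rounds, and we know of no later improvement. The two bounds differ whenever $D=n^{o(1)}$.

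Quantile summaries are a natural deterministic substitute for random samples [Munro and Paterson, 1980; Greenwald and Khanna, 2004; Agarwal et al., 2013]. In the simplest version, two sorted lists of $k$ elements are merged and every second element is kept. This saves space and communication, but it pipelines badly. If one list lies entirely below the other, half of the output is still unsent when both inputs have arrived. Each merge on the way to the root can therefore add $\Omega(k)$ rounds.

We show that randomization is unnecessary once the diameter is slightly more than logarithmic. The algorithm combines three ideas:

1. an exponential search, with a budget of $D$ elements per edge in each step, that leaves only $O((rD)^3)$ candidates;
2. an unsorted merge that produces its $s$-th output as soon as it has the $s$-th element of each input;
3. a schedule that lets the summaries of groups of different sizes share the edges of the tree.

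For the median, this shows that the deterministic complexity is $\Theta(D\log_D n)$ for all $D\ge(\log n)^{1+\varepsilon}$. For smaller diameters we do not close the gap completely. There we reduce it from $\log n/\log D$ to $O(\log^2 D)$, which is $O((\log\log n)^2)$.

## 2 Distributed Selection Problems

A network is a connected graph with $n$ nodes and diameter $D\ge2$. Each node has a distinct identifier of $O(\log n)$ bits and holds one element of a totally ordered set. Ties are broken by identifiers, so the elements are distinct. Given $r$, the objective is to find the $r$-th smallest element, which we call the *target*. By reversing the order if necessary, we assume $r\le\lceil n/2\rceil$.

Communication proceeds in synchronous rounds. In each round a node may send each neighbour a message with $O(1)$ elements and $O(\log n)$ further bits. A node can store, forward and compare the elements it has seen, and has no other access to them. Kuhn et al. call such algorithms *generic*. Local computation is free, although ours takes polynomial time.

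We assume a rooted breadth-first spanning tree, whose height is at most $D$, and that each node knows $D$ and its own depth. Such a tree can be built in $O(D)$ rounds [Peleg, 2000]. If $D$ is unknown, twice the height of the tree can replace it without affecting our bounds. Only tree edges are used.

### 2.1 Lower Bound

Kuhn et al. [2007] prove that for $3\le D<n$ there is a network with $n$ nodes and diameter $D$ on which every generic algorithm, even a randomized one, needs $\Omega(D\log_D\min\{r,n-r\})$ rounds in expectation. Since information must also cross the network, the worst case requires

$$\Omega\big(D(1+\log_D r)\big)\tag{1}$$

rounds. We use this result only to show that our bounds are optimal or nearly so.

**Notation.** Logarithms without a base are binary. For a finite set $X$ of elements, $\operatorname{rank}_X(x)=|\{y\in X:y\le x\}|$. The depth of node $u$ is $d(u)$, and the root has depth $0$.

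## 3 Abstract View

The algorithm maintains an interval, known to all nodes, that contains the target. The elements in this interval are the *candidates*. We write $X$ for the set of candidates, $N=|X|$, and $N_u$ for the number of candidates in the subtree of $u$. All these numbers can be computed in $O(D)$ rounds. The root also knows the rank of the target in $X$.

**Summaries.** A *$\delta$-summary* is a set $Y\subseteq X$ known to the root, with nonnegative weights $w$ of total at most $N$, such that the function $R(x)=\sum_{y\in Y,\,y\le x}w(y)$ satisfies

$$|R(x)-\operatorname{rank}_X(x)|\le\delta N\qquad\text{for all }x.$$

A summary can replace the random pivots in the counting step of Kuhn et al. The following statement is standard, and Appendix A gives a proof.

**Proposition 1.** *Given a $\delta$-summary, in $O(D+1/\delta)$ rounds the network can either find the target or reduce the number of candidates to less than $3\delta N$.*

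We call this step `narrow`. To match (1), we need a $D^{-\Omega(1)}$-summary in $O(D)$ rounds.

**Streams.** Fix an integer $k\ge1$. A *stream* for a nonempty set $G\subseteq X$ is a sequence $y_1,\dots,y_k$ of elements of $G$. It need not be sorted and may contain repetitions. Its *error* is

$$\max_x\left|\frac{|\{s:y_s\le x\}|}{k}-\frac{\operatorname{rank}_G(x)}{|G|}\right|.$$

A singleton has a constant stream of error $0$. We build all other streams by merging.

**Summary of results.** Table 1 compares the deterministic bounds. The precise statement is Theorem 8.

| Diameter | Kuhn et al. | This paper | Ratio of our bound to (1) |
|---|---|---|---|
| $D\ge(\log r)^{1+\varepsilon}$ | $O(D\log_D^2 n)$ | $O(D(1+\log_D r))$ | $O(1)$ |
| $D<(\log r)^{1+\varepsilon}$ | $O(D\log_D^2 n)$ | $O(D\log D\log r)$ | $O((\log\log r)^2)$ |

*Table 1: Worst-case number of rounds for deterministic selection, for fixed $\varepsilon>0$.*

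**Overview.** Section 4 reduces the number of candidates to a polynomial in $r$ and $D$. Section 5 gives the rule for merging streams. Section 6 uses it to compute summaries in two ways, and Section 7 assembles the selection algorithm.

## 4 Exponential Search

We first look for an element whose rank is at least $r$ but not much larger. As in exponential search [Bentley and Yao, 1976], we move through the ranks geometrically. Each step thins a set of elements so that all ranks shrink by a factor polynomial in $D$.

In this section a node may hold many elements of the current set $A$. Algorithm 1 gives every node a budget of $D$ elements to pass to its parent, and the node keeps a regular sample of the rest.

**Algorithm 1: Exponential search with a budget**

```
def thin(A):
  for each node u, from the leaves up:
    Z_u = elements of A held by u, and those sent by its children
    remove the D smallest elements from Z_u (all, if there are fewer)
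    send them to the parent            # the root discards them
    sort the rest and keep those in positions D, 2D, 3D, ...
  return the set of kept elements

def bracket(r):
  A = all n elements
  repeat ceil(log_D r) times:
    A = thin(A)
  return min(A)                        # infinity if A is empty
```

The transmissions can be pipelined in the usual way [Peleg, 2000]. Node $u$ sends the $s$-th smallest element of $Z_u$ in round $D-d(u)+s$. That element is either its own or among the first $s$ sent by a child, and those have already arrived. Hence `thin` takes at most $2D$ rounds.

**Proposition 2.** *Let $A'$ be the result of `thin` on $A$. For every $x$, the ranks $m=\operatorname{rank}_A(x)$ and $m'=\operatorname{rank}_{A'}(x)$ satisfy*

$$Dm'\le m\qquad\text{and}\qquad m+1\le D^3(m'+1).$$

The second bound does not depend on $n$, although every node can lose elements by rounding. The reason is that losses occur only in a subtree whose every branching contributes to $A'$. The proof is in Appendix B.

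**Corollary 3.** *In $O(D(1+\log_D r))$ rounds the number of candidates can be reduced to less than $2(rD)^3$.*

*Proof.* Let $j=\lceil\log_D r\rceil$, so that $r\le D^j<rD$, and let $p$ be the result of `bracket`. If $p$ is finite, it has rank $1$ in the last set. Applying Proposition 2 $j$ times shows that its rank among all elements is at least $D^j$ and less than $2D^{3j}$. We take the elements up to $p$ as the candidates. If the last set is empty, the same argument applied to the largest element gives $n<D^{3j}$, and we take all elements. ∎

## 5 Online Merging

Merging streams is an instance of a rounding problem. Finitely supported probability distributions $\mu_1,\mu_2,\dots$ on an ordered set arrive one at a time. After seeing $\mu_t$, we must output one element $y_t$ from the supports seen so far. Define

$$M_t=\mu_1+\dots+\mu_t,\qquad \nu_t(I)=|\{s\le t:y_s\in I\}|.$$

We want $\nu_t$ to stay close to $M_t$ on all intervals.

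When only single points have to be balanced, this is the chairman assignment problem [Tijdeman, 1980; Coppersmith et al., 2011]. For intervals, an adaptive adversary can force linear discrepancy if each arriving point must be accepted or rejected at once [Jiang et al., 2019]. Our rule may go back to an element that it passed over earlier. It allows each interval an excess that is logarithmic in the number of outputs the interval contains.

**Algorithm 2: Online rounding**

```
def next_output(M, nu):                # M = M_t and nu = nu_{t-1}
  S = support of M
  for y in S, in increasing order:
    if nu(I) + 1 - M(I) <= log(2 + nu(I))
       for every interval I of S that contains y:
      return y
```

**Proposition 4.** *Algorithm 2 always returns an element. For every $t$ and every interval $I$,*

$$\nu_t(I)-M_t(I)\le\log(1+\nu_t(I)).\tag{2}$$

*Consequently $|\nu_t(I)-M_t(I)|\le\log(t+1)$ for every $I$ of the form $\{y:y\le x\}$.*

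If no element were admissible, the support would be covered by intervals close to their allowed excess. The concavity of the logarithm would then force more outputs than inputs in total. Appendix C gives the proof.

**Corollary 5.** *Suppose disjoint sets $G_1,\dots,G_q$ have streams of error at most $\eta$. Then their union $G$ has a stream of error at most $\eta+\log(k+1)/k$. Its $s$-th term can be computed by comparisons from the sizes $|G_i|$ and the first $s$ terms of the given streams.*

*Proof.* Let $\mu_s$ put mass $|G_i|/|G|$ on the $s$-th term of the $i$-th stream, and run Algorithm 2. Fix $I=\{y:y\le x\}$. Averaging the error bounds of the given streams with weights $|G_i|/|G|$ shows that $M_k(I)/k$ is within $\eta$ of $\operatorname{rank}_G(x)/|G|$. By Proposition 4, $\nu_k(I)/k$ is within $\log(k+1)/k$ of $M_k(I)/k$. ∎

## 6 Pipelined Summaries

By Corollary 5, a merge adds error but no delay. It remains to decide where the merges take place.

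**Merging by node.** In `merge_by_node`, each node $u$ with $N_u>0$ performs a single merge. The inputs are the streams of its children and, if its own element is a candidate, the constant stream of that element. The node sends the $s$-th term of the result in round $D-d(u)+s$. The root gives each term of its stream weight $N/k$.

**Proposition 6.** *`merge_by_node` computes a $\delta$-summary with $\delta=D\log(k+1)/k$ in $O(D+k)$ rounds.*

This guarantee is vacuous for $k=O(D)$ and large $D$, because an element can take part in $D$ merges.

**Merging by size.** If only groups of equal size are merged, then an element takes part in at most $\log N$ merges. This arrangement goes back to Munro and Paterson [1980], and Greenwald and Khanna [2004] use size classes in sensor networks. An edge may now have to carry $\log N$ streams. To avoid this we forward only the largest classes, much as Agarwal et al. [2013] store only the top layers of their summaries.

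A group of *class* $i$ is a set of exactly $2^i$ candidates, represented by a stream. Algorithm 3 specifies which groups are formed and when their streams are sent.

**Algorithm 3: Merging by size, at node $u$**

```
def merge_by_size(k):
  W = ceil(log(2*D*k))
  for i = 0, 1, 2, ...:                # the classes run concurrently
    L = groups of class i sent by the children or created at u
    if i == 0 and the element of u is a candidate:
      add its singleton to L
    pair the groups of L in a fixed order
    merge each pair into a group of class i+1       # Corollary 5
    if a group is left over:
      if u is the root:
        give each term of its stream weight 2^i / k
      elif 2^i > N_u / 2^W:
        for s = 1, ..., k:
          send (i, term s) in round D - d(u) + i + W*(s-1) + 1
      else:
        drop the group
```

The offset $i$ in the sending time serves two purposes. It lets the smaller classes, from which class $i$ is built, arrive first. It also gives the forwarded classes distinct residues modulo $W$, so that they never compete for the edge.

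**Proposition 7.** *`merge_by_size` computes a $\delta$-summary with*

$$\delta=\frac{1+\log N\,\log(k+1)}{k}$$

*in $O(D+\log N+k\log(Dk))$ rounds.*

Both propositions are proved in Appendix D.

## 7 Deterministic Selection

Algorithm 4 brackets the target and then narrows the interval repeatedly. It merges by size whenever this gives an accurate enough summary, and by node otherwise. It does not need to know $\varepsilon$.

**Algorithm 4: Deterministic selection**

```
def select(r):
  candidates = elements up to bracket(r)
  loop:
    count N and all N_u
    k = ceil(D / log D)
    delta = (1 + log N * log(k+1)) / k
    if delta <= 1/6:
      summary = merge_by_size(k)
    else:
      delta = 1/6
      summary = merge_by_node(ceil(48 * D * log D))
    narrow(summary, delta)             # stops when the target is found
```

**Theorem 8.** *Algorithm 4 is deterministic and generic, and it finds the $r$-th smallest element.*

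*(a) For every fixed $\varepsilon>0$, if $D\ge(\log r)^{1+\varepsilon}$, it takes $O(D(1+\log_D r))$ rounds.*

*(b) For all $D\ge2$ and all $r$, it takes $O(D\log D\log(2r))$ rounds.*

*Proof.* By Corollary 3, the first line takes $O(D(1+\log_D r))$ rounds and leaves $N_0<2(rD)^3$ candidates.

Consider an iteration that merges by size. Here $\delta\le1/6$ implies $\log N\le k\le D$. We also have $k\log(Dk)=O(D)$ and $1/\delta\le k\le D$. By Propositions 1 and 7, the iteration takes $O(D)$ rounds.

Now consider an iteration that merges by node, with stream length $k'=\lceil48D\log D\rceil$. For $D\ge2$ we have $k'+1\le D^8$, so $D\log(k'+1)/k'\le1/6$. By Propositions 1 and 6, the iteration obtains a $1/6$-summary and takes $O(D\log D)$ rounds.

In both cases the iteration either finds the target or leaves fewer than $3\delta N\le N/2$ candidates, including the target. The algorithm is therefore correct, and the loop takes

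$$O(D\log D\,\log(rD))\tag{3}$$

rounds.

For (a), the assumption gives $\log N\le1+3\log r+3\log D=O(D^{1/(1+\varepsilon)})$. Thus the value of $\delta$ that the algorithm tests is

$$O\big(D^{-\varepsilon/(1+\varepsilon)}\log^2D\big).$$

Let $c=\varepsilon/(2+2\varepsilon)$. There is a $D_0$, depending only on $\varepsilon$, such that $3\delta\le D^{-c}\le1/2$ whenever $D\ge D_0$. For such $D$, every iteration merges by size and divides the number of candidates by at least $D^c$. There are at most $1+c^{-1}\log_D N_0=O(1+\log_D r)$ iterations, each of $O(D)$ rounds. If $D<D_0$, then $r$ is also bounded in terms of $\varepsilon$, and (3) is a constant.

For (b), if $D\ge\log^2r$ we apply (a) with $\varepsilon=1$. Otherwise $\log(rD)=O(\log r)$, and the claim follows from (3). ∎

**Corollary 9.** *For fixed $\varepsilon>0$ and $D\ge(\log r)^{1+\varepsilon}$, the deterministic and the randomized worst-case complexity of generic selection are both $\Theta(D(1+\log_D r))$. For every $D\ge3$, they differ by a factor of at most $O((\log\log n)^2)$.*

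*Proof.* The first statement combines Theorem 8(a) with (1). It also covers the second when $D\ge\log^2r$. When $D<\log^2r$, the ratio of Theorem 8(b) to (1) is $O(\log^2D)=O((\log\log r)^2)$. ∎

**Remark 10.** The same time bounds hold in asynchronous networks. Run synchronizer $\alpha$ [Awerbuch, 1985] on the spanning tree: a node sends each tree neighbour a possibly empty message in every round, and starts the next round once it has heard from all of them.

## 8 Conclusion

We have given a deterministic selection algorithm that matches the randomized lower bound of Kuhn, Locher and Wattenhofer whenever $D\ge(\log r)^{1+\varepsilon}$. Its running time depends on the rank and the diameter, but not on the size of the network. For smaller diameters it is within a factor $O(\log^2D)$ of the lower bound.

The exact complexity in that remaining range is open. The simplest unresolved case is the median in networks of diameter $\Theta(\log n)$, where the deterministic complexity now lies between $\Omega(\log^2n/\log\log n)$ and $O(\log^2n\,\log\log n)$.

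## A Proof of Proposition 1

Call $y\in Y$ a *pivot* if the step function $\lfloor R(x)/(\delta N)\rfloor$ increases at $x=y$. Since $0\le R\le N$, there are at most $1/\delta$ pivots. They divide the other candidates into gaps.

Consider a nonempty gap with largest element $b$. If a pivot precedes the gap, let $p$ be the last such pivot. There is no pivot in $(p,b]$, so $R(b)-R(p)<\delta N$. The size of the gap is therefore

$$\operatorname{rank}_X(b)-\operatorname{rank}_X(p)\le R(b)-R(p)+2\delta N<3\delta N.$$

If no pivot precedes the gap, then $R(b)<\delta N$ and its size is $\operatorname{rank}_X(b)<2\delta N$.

The root broadcasts the pivots, one per round. A counting phase follows. In its round $D-d(u)+s$, node $u$ tells its parent how many candidates in its subtree are at most the $s$-th pivot. After $O(D+1/\delta)$ rounds in total, the root knows the exact rank of every pivot. Either the target is a pivot, or the root knows the gap that contains it and its rank within that gap. In the second case it broadcasts the endpoints of the gap. ∎

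## B Proof of Proposition 2

Call an element *small* if it is at most $x$. Let $z_u$ be the number of small elements in $Z_u$ before any are removed. After the removal, $a_u=\max\{0,z_u-D\}$ small elements remain at $u$. They come first in the sorted order, so $\lfloor a_u/D\rfloor$ of them are kept. Every small element of $A$ either remains at exactly one node or is among those removed at the root. Hence

$$m'=\sum_u\lfloor a_u/D\rfloor,\qquad \sum_u a_u\le m\le D+\sum_u a_u.$$

This gives $Dm'\le m$.

Call $u$ *full* if $z_u\ge D$, and let $F$ be the set of full nodes. Outside $F$ we have $a_u=0$. If $F$ is empty, then $m\le D$ and the second inequality holds.

Suppose $F$ is nonempty. A full node other than the root sends $D$ small elements to its parent, so the parent is full too. Thus $F$ is a subtree containing the root. Let $\ell$ be its number of leaves. A node with $c\ge1$ full children has $z_u\ge cD$, and so $\lfloor a_u/D\rfloor\ge c-1$. The sum of $c-1$ over the inner nodes of a rooted tree is one less than its number of leaves, which gives $m'\ge\ell-1$. Since $F$ has height at most $D$,

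$$|F|\le1+D\ell\le1+D(m'+1).$$

Using $a_u\le D\lfloor a_u/D\rfloor+D-1$ for $u\in F$, we obtain

$$m\le D+Dm'+(D-1)\big(1+D(m'+1)\big)=D^2(m'+1)+D-1.$$

Therefore $m+1\le(D^2+D)(m'+1)\le D^3(m'+1)$, because $D\ge2$. ∎

## C Proof of Proposition 4

We use induction on $t$. For $t=0$ both sides of (2) are zero. Suppose (2) holds at time $t-1$. Let $S$ be the support of $M_t$, and write

$$\nu=\nu_{t-1},\qquad e(I)=\nu(I)-M_t(I).$$

Both set functions are additive and supported on $S$, so it suffices to consider intervals of $S$. There have been $t-1$ outputs and $t$ inputs, so $e(S)=-1$. Since $\mu_t\ge0$, the induction hypothesis gives

$$e(I)\le\log(1+\nu(I))\quad\text{for every interval }I,\tag{4}$$

including the empty one.

Call an interval $I$ *blocking* if $e(I)+1>\log(2+\nu(I))$. The algorithm returns an element that lies in no blocking interval, if there is one. After such a choice, (2) holds at time $t$. For intervals that contain the output this is the test made by the algorithm, and for all other intervals it is (4).

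Suppose for a contradiction that the blocking intervals cover $S$. Take a minimal subcover $I_1,\dots,I_q$. None of these intervals contains another, so we can number them with both their left and their right endpoints increasing. If $I_i$ met $I_j$ for some $j\ge i+2$, their union would contain $I_{i+1}$, contrary to minimality. Hence only consecutive intervals can meet.

Put $J_i=I_i\cap I_{i+1}$ for $1\le i<q$, and $J_0=J_q=\emptyset$. By additivity,

$$e(S)=\sum_{i=1}^q e(I_i)-\sum_{i=1}^{q-1}e(J_i).\tag{5}$$

Let $b_i=1+\nu(J_i)$. The sets $J_{i-1}$ and $J_i$ are disjoint subsets of $I_i$, so

$$2+\nu(I_i)\ge b_{i-1}+b_i\ge2\sqrt{b_{i-1}b_i}.$$

Because $I_i$ is blocking, it follows that

$$e(I_i)>\log(2+\nu(I_i))-1\ge\tfrac12\log b_{i-1}+\tfrac12\log b_i.$$

We sum over $i$, use $b_0=b_q=1$, and then apply (4) to each $J_i$:

$$\sum_{i=1}^q e(I_i)>\sum_{i=1}^{q-1}\log b_i\ge\sum_{i=1}^{q-1}e(J_i).$$

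By (5) we get $e(S)>0$, which contradicts $e(S)=-1$. This completes the induction.

For the last claim, let $I=\{y:y\le x\}$. Inequality (2) gives $\nu_t(I)-M_t(I)\le\log(t+1)$. The complement of $I$ is also an interval, and $\nu_t$ and $M_t$ both have total mass $t$. Applying (2) to the complement therefore gives $M_t(I)-\nu_t(I)\le\log(t+1)$. ∎

## D Proofs of Propositions 6 and 7

*Proof of Proposition 6.* After counting, each node $u$ knows $N_v$ for each of its children $v$. The children send their first $s$ terms by round $D-d(u)-1+s$. By Corollary 5, $u$ can then send its own $s$-th term in round $D-d(u)+s$. The root has its whole stream after $D+k$ rounds.

We claim that the stream of $u$ has error at most $(D-d(u))\log(k+1)/k$. A node of depth $D$ has no children, so its stream is constant and has error $0$. For the other nodes the claim follows by induction from Corollary 5. At the root the error is at most $D\log(k+1)/k$. Giving each term weight $N/k$ yields the required summary. ∎

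*Proof of Proposition 7.* We check the schedule first and then the error.

*Schedule.* Write $T(u,i,s)=D-d(u)+i+W(s-1)+1$. We show by induction from the leaves that every node can meet its sending times.

The groups of class $i$ at $u$ are built only from its own element and from groups of class at most $i$ sent by its children. By Corollary 5, their first $s$ terms depend only on the first $s$ terms of those groups. For a child $v$, and for $i'\le i$ and $s'\le s$,

$$T(v,i',s')\le T(u,i,s)-1.$$

So all these terms arrive before round $T(u,i,s)$. In particular, before round $T(u,i,1)$ node $u$ knows exactly which groups of class at most $i$ it receives, and it can fix their pairing.

The groups of any one class at $u$ are disjoint sets of candidates from its subtree. A forwarded class $i$ therefore satisfies $N_u/2^W<2^i\le N_u$, so the forwarded classes lie among $W$ consecutive integers. At most one group of each class is forwarded. The rounds $T(u,i,s)$ used by $u$ are thus pairwise distinct, and $u$ sends at most one element per round. The last message is sent by round $D+\log N+Wk$, as required.

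*Error.* The groups dropped at $u$ have distinct sizes, which are powers of two and at most $N_u/2^W$. Together they contain at most $2N_u/2^W\le N_u/(Dk)$ candidates. Each candidate lies in the subtrees of at most $D$ nodes other than the root. The total number of dropped candidates is therefore at most

$$\sum_{u\ne\text{root}}\frac{N_u}{Dk}\le\frac Nk.$$

The groups left over at the root partition the remaining candidates, so the total weight is at most $N$. By Corollary 5 and induction on $i$, a stream of class $i$ has error at most $i\log(k+1)/k$, and $i\le\log N$. Multiplying each error by the size of its group and adding the dropped candidates gives, for every $x$,

$$|R(x)-\operatorname{rank}_X(x)|\le N\,\frac{\log N\,\log(k+1)}{k}+\frac Nk=\delta N.\qquad∎$$
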